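\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}

\begin{document}

\title{On exceptional values of graphical Gauss maps of complete space-like
stationary surfaces in $\R^{3,1}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ou, Cheng and Yang proved that if the Gauss map of a nonflat complete space-like
stationary surface in $\R^{3,1}$ satisfies $\psi_2=f(\psi_1)$, with $f$ rational of
degree $m$, then $\psi_1$ omits at most $m-|E_f|+3$ values, where $E_f$ is the
solution set of $f(w)=\bar w$. We give a short self-contained proof, which treats all
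$f$ at once and also yields their Fujimoto type theorem for general Gauss maps. The
Gauss map is lifted to the disc uniformizing a compact branched cover of the sphere,
and the auxiliary flat metric is built from the derivative of the uniformizing
function. The critical points of the Gauss map then play no role, and a compactness
argument replaces the estimates of the Poincar\'e metric near punctures.
\end{abstract}

\begin{keyword}
Stationary surface \sep Gauss map \sep exceptional value \sep uniformization \sep
Schwarz lemma.
\MSC[2010] 53A10 \sep 53C42 \sep 30D35 \sep 30F10.
\end{keyword}

\maketitle

\tableofcontents

\section{Introduction}

Bernstein's theorem on entire minimal graphs led to the question of how many
directions the normal of a complete minimal surface in $\R^3$ can miss, if the surface
is not a plane. R. Osserman \cite{O} showed that the missed set has no interior,
F. Xavier \cite{X} that it has at most $6$ points, and H. Fujimoto \cite{F} reached the
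sharp bound $4$. In \cite{F} the corresponding problem in $\R^4$ was also solved.

A space-like surface in the Minkowski space $\R^{3,1}$ is {\it stationary} if its mean
curvature vector vanishes. Its Gauss map is then a pair $(\psi_1,\psi_2)$ of
holomorphic maps into $\Ch:=\C\cup\{\infty\}$, with $\psi_2\neq\bar\psi_1$ at every
point (see Ma-Wang-Wang \cite{MWW} and \S\ref{S2}). We denote by $q_i$ the number of
{\it exceptional values} of $\psi_i$, i.e. of points of $\Ch$ outside its image. By
passing to an associated minimal surface in $\R^4$, Ou-Cheng-Yang deduced from
\cite{F}:

\begin{thm}[\cite{OCY}]\label{general}
If both components of the Gauss map of a complete space-like stationary surface in
$\R^{3,1}$ are nonconstant, then $\min\{q_1,q_2\}\le 3$ or $q_1=q_2=4$.
\end{thm}

Their main theorem concerns Gauss images lying in the graph of a rational function
$f$. It shows that each point of
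\[
E_f:=\{w\in\Ch: f(w)=\bar w\}\qquad(\text{with }\overline{\infty}:=\infty)
\]
lowers the admissible number of exceptional values by one.

\begin{thm}[\cite{OCY}]\label{main}
Suppose that a complete space-like stationary surface $M$ in $\R^{3,1}$ is not a plane
(as is the case if $M$ is nonflat), and that $\psi_2=f(\psi_1)$ for a rational function
$f$ of degree $m$. Then
\[
|E_f|\le q_1\le m-|E_f|+3 .
\]
\end{thm}

In \cite{OCY}, the case $m\le1$ is settled type by type, after a classification of the
hyperplane sections of a quadric. For $m\ge2$ the authors show that $E_f$ is finite and
nonempty, and then apply Fujimoto's method. L. Ou \cite{Ou} extended the theorem to
ramified values along the same lines. One can shorten the proof by quoting
Y. Kawakami's theorem \cite{K}, by which a nonconstant $g$ omits at most $k+2$ values
if $(1+|g|^2)^k|\omega|^2$ is a complete metric. But that theorem contains the whole
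analytic difficulty, and it too is proved by Fujimoto's method.

This method combines an estimate of $g'$ near the omitted values with a flat metric
having a power of $|g'|$ in its denominator. The metric is singular at the critical
points of $g$. These points have to be removed, and the exponents have to be tuned so
that a certain divergent path cannot end at one of them. A second approach, by normal
families, is due to A. Ros \cite{R} and was developed by Kasao-Kawakami \cite{KK}. In
its recent form \cite{Ka} it uses rescaling and Yau's Schwarz lemma, and it still needs
both the estimate of $g'$ and a singular flat metric.

The proof given here never differentiates $g$. We write $g=W\circ\tau$, where $\tau$
takes values in the unit disc $\D$, and $W$ is an automorphic function on $\D$ with
compact quotient, branched only over omitted values of $g$. We then use $W'\circ\tau$
in the place of $g'$. This has three effects:
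\begin{itemize}
\item $W'\circ\tau$ has no zero, so the flat metric is regular on the whole surface and
no points are removed;
\item the only estimate needed for $W'$ says that an invariant, locally bounded
function is bounded, because the quotient is compact;
\item neither the conformal type of $M$ nor the type of $f$ has to be determined, and
no advance information on $E_f$ is required.
\end{itemize}
The analysis consists of Lemmas \ref{flat} and \ref{lift}. Beyond the Schwarz lemma,
Liouville's theorem and basic facts on geodesics, they use only the Riemann-Hurwitz
formula and the fact that a compact Riemann surface of genus at least $2$ has $\D$ as
its universal cover (see \cite[\S\S17, 27]{Fo}).

Several ingredients are borrowed. Developing a flat metric on a maximal disc is
Osserman's idea (see \cite[Lemma 8.5]{OS}), and combining it with the integrability of
$(1-r)^{-p}$ for $p<1$ is Fujimoto's \cite{F}. Extracting $n$-th roots at omitted
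values is familiar from proofs of the theorems of Picard and Montel \cite{R,Z}. The
bound for $W'$ is the usual boundedness argument for automorphic forms. The statement
of Proposition \ref{count} is essentially that of \cite{K} and of
Aiyama-Akutagawa-Imagawa-Kawakami \cite{AAIK}, and the elementary inequality
(\ref{Fbound}) is adapted from \cite{OCY}. What we contribute is the proof of
Proposition \ref{count} through Lemma \ref{lift}, and the uniform deduction of Theorem
\ref{main} from it. We do not treat the curvature estimates and ramification theorems
of the papers above, nor the results of \cite{OCY} on graphs and total curvature.

\section{The Gauss map and the induced metric}\label{S2}

We first recall the Weierstrass representation (cf. \cite{MWW,OCY}) in homogeneous
form. Let $\mathbf{x}:M\to\R^{3,1}$ be a connected, oriented, space-like stationary
surface. Passing to the universal cover affects neither completeness nor the images of
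$\psi_1,\psi_2$, so {\it we always assume that $M$ is simply connected}.

Extend the Minkowski product bilinearly to $\C^4$, so that
$\langle\mathbf{z},\mathbf{z}\rangle=z_1^2+z_2^2+z_3^2-z_4^2$. The form
$\phi:=2\mathbf{x}_z\,dz$ is holomorphic and has no zero, and
\[
\langle\phi,\phi\rangle=0,\qquad ds^2=\tfrac12\langle\phi,\bar\phi\rangle .
\]
Put
\[
Z(\mathbf{z}):=\begin{pmatrix}z_4-z_3& z_1+iz_2\\ z_1-iz_2& z_4+z_3\end{pmatrix},
\qquad\text{so that}\quad \det Z(\mathbf{z})=-\langle\mathbf{z},\mathbf{z}\rangle .
\]
Then $Z(\phi)$ has rank one everywhere. The directions of its columns and of its rows
define the two components $\psi_1,\psi_2:M\to\Ch$ of the Gauss map. Thus, whenever
$\psi_i=u_i/v_i$ with holomorphic $u_i,v_i$ having no common zero, we have
\begin{equation}\label{rankone}
Z(\phi)=2\begin{pmatrix}u_1\\ v_1\end{pmatrix}\begin{pmatrix}u_2& v_2\end{pmatrix}\omega
\end{equation}
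for a holomorphic $1$-form $\omega$ {\it without zeros}. Since
$\langle\phi,\bar\phi\rangle
=\frac12(|Z_{12}|^2+|Z_{21}|^2)-\operatorname{Re}(Z_{11}\bar Z_{22})$, it follows that
\begin{equation}\label{metric}
ds=|\bar u_1v_2-u_2\bar v_1|\,|\omega| .
\end{equation}
In particular $\psi_2\neq\bar\psi_1$ everywhere.

Real vectors correspond under $Z$ to Hermitian matrices. Hence, for $T\in SL(2,\C)$,
the map $Z\mapsto TZ\bar T^{\,t}$ is a Lorentz transformation. By (\ref{rankone}) it
acts on the Gauss map as
\begin{equation}\label{action}
(\psi_1,\psi_2)\mapsto(T\psi_1,\bar T\psi_2),
\end{equation}
where matrices act on $\Ch$ as M\"obius transformations.

\section{Value distribution on complete surfaces}\label{S3}

By a {\it flat metric} we mean a conformal metric $d\sigma=\lambda|dz|$ such that
$\log\lambda$ is harmonic in every local coordinate. For example, $|\omega|$ is flat if
$\omega$ is a holomorphic $1$-form without zeros, and $e^hd\sigma$ is flat if $d\sigma$
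is flat and $h$ is harmonic. Throughout this section $M$ is a simply connected Riemann
surface with a base point $o$, and $\D(R):=\{z\in\C:|z|<R\}$.

\subsection{Flat metrics and bounded functions}

\begin{lem}\label{flat}
Let $d\sigma$ be a flat metric on $M$, let $\tau_1,\dots,\tau_N:M\to\D$ be holomorphic
with $\tau_j(o)=0$, and let $p_j\ge0$ satisfy $p:=\sum_jp_j<1$. If $M$ has a complete
metric $ds$ with
\[
ds\le \prod_{j=1}^N(1-|\tau_j|)^{-p_j}\,d\sigma ,
\]
then every $\tau_j$ is constant.
\end{lem}

\begin{proof}
Identify $(T_oM,d\sigma)$ with $\C$, and let $G$ be the exponential map of $d\sigma$ at
$o$. Let $\D(R)$, $0<R\le\infty$, be the largest disc about $0$ in the domain of $G$.
Since $d\sigma$ is flat, $G:\D(R)\to M$ is an orientation-preserving local isometry.
So $G$ is holomorphic and $G^*d\sigma=|dz|$.

Suppose $R<\infty$. The Schwarz lemma gives $|\tau_j(G(z))|\le|z|/R$. Hence the image
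of each radius of $\D(R)$ has $ds$-length at most
\[
\int_0^R(1-r/R)^{-p}\,dr=\frac{R}{1-p}.
\]
As $ds$ is complete, $G(\D(R))$ lies in a compact subset of $M$. A geodesic that stays
in a compact set can be prolonged, so the domain of $G$ contains the closure of
$\D(R)$. This domain is open, and thus contains a larger disc, a contradiction.

Therefore $R=\infty$. By Liouville's theorem $\tau_j$ is constant on the open set
$G(\C)$, and hence on $M$.
\end{proof}

\subsection{Lifting to a compact branched cover}

\begin{lem}\label{lift}
Let $g$ be a holomorphic function on $M$ omitting the $q\ge3$ distinct values
$a_1,\dots,a_{q-1},\infty$, and let $0<s<q-2$. Then there are a holomorphic map
$\tau:M\to\D$ with $\tau(o)=0$ and a harmonic function $h$ on $M$ such that
\begin{equation}\label{key}
(1+|g|)^s\le\frac{e^h}{1-|\tau|}.
\end{equation}
If $g$ is nonconstant, so is $\tau$.
\end{lem}

\begin{proof}
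Increasing $s$ only strengthens (\ref{key}), so we may assume $s=q-2-q/n$, where $n$ is
a large integer prime to $q-1$. Let $X$ be the compact Riemann surface of
\[
y^n=(w-a_1)\cdots(w-a_{q-1}).
\]
The map $w:X\to\Ch$ has degree $n$. It is totally ramified over each $a_j$ and, since
$n$ is prime to $q-1$, over $\infty$; elsewhere it is unramified. By the
Riemann-Hurwitz formula,
\[
2\operatorname{genus}(X)-2=-2n+q(n-1)=ns>0 .
\]
So there is a universal covering map $\rho:\D\to X$. The meromorphic function
$W:=w\circ\rho$ has local degree $n$ at the points over $a_1,\dots,a_{q-1},\infty$, and
local degree $1$ at all other points. At these other points define
\[
B(\zeta):=\frac{(1-|\zeta|^2)\,|W'(\zeta)|\,(1+|W(\zeta)|)^s}
{\prod_{j=1}^{q-1}|W(\zeta)-a_j|^{1-1/n}} .
\]
Near an excluded point $\zeta_0$, the function $B$ is comparable to
$|\zeta-\zeta_0|^\nu$, where
\[
\nu=\begin{cases}
(n-1)-(n-1)=0&\text{if }W(\zeta_0)=a_j,\\
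-(n+1)-ns+(q-1)(n-1)=0&\text{if }W(\zeta_0)=\infty .
\end{cases}
\]
Thus $B$ is bounded on compact subsets of $\D$. It is also invariant under the deck
transformations of $\rho$, because $W$ and $(1-|\zeta|^2)|W'(\zeta)|$ are. Since $X$ is
compact, some compact subset of $\D$ meets every orbit. Hence $B\le C$ for a
constant $C$.

As $M$ is simply connected, $\prod_j(g-a_j)$ has a holomorphic $n$-th root. This lifts
$g$ to a holomorphic map into $X$, which lifts in turn to $\tau:M\to\D$. So
$g=W\circ\tau$, and we may choose $\rho$ so that $\tau(o)=0$. Because $g$ omits the
branch values of $W$, the function $W'\circ\tau$ has neither zeros nor poles. Therefore
\[
h:=\log C+\Big(1-\frac1n\Big)\sum_{j=1}^{q-1}\log|g-a_j|-\log|W'\circ\tau|
\]
is harmonic on all of $M$. The inequality $B\circ\tau\le C$ reads
$(1+|g|)^s\le e^h/(1-|\tau|^2)$, which implies (\ref{key}). The last assertion follows
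from $g=W\circ\tau$.
\end{proof}

\subsection{Counting exceptional values}

\begin{pro}\label{count}
Let $g_1,\dots,g_N$ be nonconstant holomorphic functions on $M$, and suppose that $g_j$
omits $r_j\ge3$ distinct points of $\Ch$, one of which is $\infty$. If a complete
metric $ds$ and a flat metric $d\sigma$ on $M$ satisfy
\[
ds\le\prod_{j=1}^N(1+|g_j|)^{k_j}\,d\sigma
\]
with constants $k_j\ge0$, then $\sum_jk_j/(r_j-2)\ge1$.
\end{pro}

\begin{proof}
Otherwise we can choose $0<s_j<r_j-2$ so that the numbers $p_j:=k_j/s_j$ have sum less
than $1$. Lemma \ref{lift} gives nonconstant maps $\tau_j$ and harmonic functions $h_j$
with
\[
ds\le\prod_j(1-|\tau_j|)^{-p_j}\cdot e^{\sum_jp_jh_j}\,d\sigma .
\]
The metric $e^{\sum_jp_jh_j}d\sigma$ is flat, so this contradicts Lemma \ref{flat}.
\end{proof}

Theorem \ref{main} will need only the case $N=1$. The case $N=2$ gives the general
theorem.

\begin{proof}[Proof of Theorem \ref{general}]
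If the conclusion fails, then one component omits $4$ values and the other omits $5$.
Choose a value $a$ omitted by $\psi_1$ and a value $b\ne\bar a$ omitted by $\psi_2$.
Applying (\ref{action}) with $Ta=\infty$ and $T\bar b=0$, we may assume $a=\infty$ and
$b=0$. Then $g_1:=\psi_1$ and $g_2:=1/\psi_2$ are holomorphic. With
$(u_1,v_1)=(g_1,1)$ and $(u_2,v_2)=(1,g_2)$, formula (\ref{metric}) gives
\[
ds=|\bar g_1g_2-1|\,|\omega|\le(1+|g_1|)(1+|g_2|)\,|\omega| .
\]
Proposition \ref{count} now yields $\frac12+\frac13\ge1$, which is false.
\end{proof}

\section{Gauss images in the graph of a rational function}\label{S4}

\subsection{The equation $f(w)=\bar w$}

Let $\psi_2=f(\psi_1)$, where $f=P/Q$ with coprime polynomials $P,Q$ and
$m=\max\{\deg P,\deg Q\}$. We allow $f\equiv\infty$, with $P=1$, $Q=0$ and $m=0$. Since
$\psi_2\ne\bar\psi_1$ everywhere, $\psi_1$ omits every point of $E_f$. The
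transformation (\ref{action}) replaces $f$ by $\bar T\circ f\circ T^{-1}$, which has
the same degree, and it replaces $E_f$ by $T(E_f)$. So we are free to move any one
point of $\Ch$ to $\infty$.

The finite points of $E_f$ are exactly the zeros of
\[
F(w):=P(w)-\bar w\,Q(w).
\]
Let $E$ be a finite subset of $E_f$, containing $\infty$ if $E_f$ does. We claim that,
for some constant $C$,
\begin{equation}\label{Fbound}
|F(w)|\le C\,(1+|w|)^{m+1-|E|}\prod_{a\in E\cap\C}|w-a|\qquad\text{for all }w\in\C .
\end{equation}
Indeed, $F$ is smooth and vanishes on $E\cap\C$, so (\ref{Fbound}) holds on bounded
sets. As $w\to\infty$ we always have $F(w)=O(|w|^{m+1})$, which suffices if
$\infty\notin E$. If $\infty\in E$, then $f(\infty)=\infty$. Hence $\deg Q<m$ and
$F(w)=O(|w|^m)$, which again suffices.

\subsection{The number of exceptional values}

\begin{proof}[Proof of Theorem \ref{main}]
We have already seen that $|E_f|\le q_1$. The function $g:=\psi_1$ is nonconstant,
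since otherwise the whole Gauss map would be constant and $M$ would be a plane.

If $q_1\le2$, then $q_1+|E_f|\le m+3$ holds trivially: the left side is at most $4$,
and it is at most $3$ when $m=0$, because then $|E_f|=1$.

Otherwise, let $A$ be any finite set of exceptional values of $g$ with $|A|\ge3$, and
put $E:=A\cap E_f$. We may assume $\infty\in A$, so that $g$ is holomorphic. Take
$(u_1,v_1)=(g,1)$ and $(u_2,v_2)=(P(g),Q(g))$ in (\ref{metric}). By (\ref{Fbound}),
\[
ds=|F(g)|\,|\omega|\le(1+|g|)^k\,d\sigma,
\]
where
\[
k:=\max\{m+1-|E|,\,0\},\qquad d\sigma:=C\prod_{a\in E\cap\C}|g-a|\;|\omega| .
\]
The metric $d\sigma$ is flat, because $g$ omits $E$. Proposition \ref{count} gives
$k\ge|A|-2>0$, and so
\[
|A|+|A\cap E_f|\le m+3 .
\]
In particular $g$ has only finitely many exceptional values. Taking $A$ to be the set
of all of them, we obtain $q_1+|E_f|\le m+3$.
\end{proof}

We close with the Bernstein type consequence drawn in \cite{OCY}. The winding number
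count in its proof is taken from that paper, and is included for completeness.

\begin{cor}[\cite{OCY}]
Under the hypotheses of Theorem \ref{main}, $|E_f|\le\frac{m+3}{2}$ and $m\le5$.
\end{cor}

\begin{proof}
The first inequality is immediate. For the second it is enough to show $|E_f|\ge m-1$.
Since $E_f$ is finite, we may assume $\infty\notin E_f$. Then $\deg Q=m$ and
$F(w)=c\,w^m\bar w+O(|w|^m)$ with $c\ne0$, so $F$ has winding number $m-1$ along large
circles.

At a zero $a$ of $F$ we have $F_{\bar w}(a)=-Q(a)\ne0$. Hence one of
$\operatorname{Re}F$, $\operatorname{Im}F$ has nonzero gradient at $a$, and vanishes at
exactly two points of any sufficiently small circle about $a$. On each of the two arcs
between these points, $F$ stays in a half-plane bounded by a coordinate axis, so its
argument changes by at most $\pi$. Each zero thus contributes at most $1$ to the
winding number, and there are at least $m-1$ zeros.
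\end{proof}

\noindent{\bf Remarks:}
\begin{itemize}
\item A minimal surface in $\R^3=\{x_4=0\}$ has $\operatorname{tr}Z(\phi)=0$, i.e.
$\psi_2=-1/\psi_1$. Here $m=1$ and $E_f=\emptyset$, so the argument above includes a
proof of Fujimoto's bound $q_1\le4$.
\item Theorem \ref{main} was proved without assuming that $E_f$ is finite. For
$f(w)=w$, where $E_f$ is a circle, it shows that a complete maximal surface in
$\R^{2,1}=\{x_2=0\}$ is a plane. This is Calabi's theorem \cite{C}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AAIK} R. Aiyama, K. Akutagawa, S. Imagawa and Y. Kawakami, {\it Remarks on the
Gauss images of complete minimal surfaces in Euclidean four-space}, arXiv:1606.02376.

\bibitem{C} E. Calabi, {\it Examples of Bernstein problems for some nonlinear
equations}, Proc. Sympos. Pure Math. {\bf 15} (1970), 223--230.

\bibitem{Fo} O. Forster, {\it Lectures on Riemann Surfaces}, Graduate Texts in
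Mathematics 81, Springer, 1981.

\bibitem{F} H. Fujimoto, {\it On the number of exceptional values of the Gauss maps of
minimal surfaces}, J. Math. Soc. Japan {\bf 40} (1988), 235--247.

\bibitem{Ka} S. Kasao, {\it Application of the Bloch--Ros principle to ramification
theorem}, arXiv:2605.29567.

\bibitem{KK} S. Kasao and Y. Kawakami, {\it Bloch--Ros principle and its application to
surface theory}, arXiv:2402.12909.

\bibitem{K} Y. Kawakami, {\it On the maximal number of exceptional values of Gauss maps
for various classes of surfaces}, Math. Z. {\bf 274} (2013), 1249--1260.

\bibitem{MWW} X. Ma, C. P. Wang and P. Wang, {\it Global geometry and topology of
spacelike stationary surfaces in the 4-dimensional Lorentz space}, Adv. Math.
{\bf 249} (2013), 311--347.

\bibitem{O} R. Osserman, {\it Proof of a conjecture of Nirenberg}, Comm. Pure Appl.
Math. {\bf 12} (1959), 229--232.

\bibitem{OS} R. Osserman, {\it A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

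\bibitem{Ou} L. Ou, {\it Ramification and unicity theorems for Gauss maps of complete
space-like stationary surfaces in four-dimensional Lorentz-Minkowski space},
arXiv:2402.15040.

\bibitem{OCY} L. Ou, C. Cheng and L. Yang, {\it On complete space-like stationary
surfaces in Minkowski spacetime with graphical Gauss image}, arXiv:2109.04779.

\bibitem{R} A. Ros, {\it The Gauss map of minimal surfaces}, in: Differential Geometry,
Valencia 2001, World Scientific, 2002, 235--252.

\bibitem{X} F. Xavier, {\it The Gauss map of a complete non-flat minimal surface cannot
omit 7 points of the sphere}, Ann. of Math. {\bf 113} (1981), 211--214.

\bibitem{Z} L. Zalcman, {\it Normal families: new perspectives}, Bull. Amer. Math. Soc.
{\bf 35} (1998), 215--230.

\end{thebibliography}

\end{document}
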